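\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,times}

\renewcommand{\vec}[1]{\underline{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\gf}{{\mathbb F}}
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\ca}{{\mathcal{C}^{(1)}}}
\newcommand{\cb}{{\mathcal{C}^{(2)}}}

\begin{document}

\title{A short proof of the weight distribution of cyclic codes with generalized Niho type zeroes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\footnotesize{
Cyclic codes with many zeroes rarely have a known weight distribution. Xiong, Li, Zhou and Ding determined it for two families whose zeroes are of generalized Niho type. We give a short elementary proof of their theorems, valid for both families and all characteristics at once. The weight of a codeword is read off from a word of a short MDS code, and the required power moments are then those of a sum of independent terms. No character sums are used, and no solutions of power sum equations have to be counted. The argument also gives a closed formula for each frequency.
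}
\end{abstract}

\section{Introduction}\label{sec-intro}

Cyclic codes, the linear codes that are stable under the cyclic shift, are among the most studied objects of coding theory. Such a code over the prime field $\gf_p$ is determined by its parity-check polynomial. Following \cite{XLZD}, we say that it has \emph{$t$ zeroes} when this polynomial has $t$ irreducible factors. Its \emph{weight distribution} lists the number of codewords of each Hamming weight, and usually becomes much harder to find as $t$ grows.

Zeroes of Niho type \cite{Niho} are an exception. Li, Zeng and Hu \cite{LZH} and Li, Feng and Ge \cite{LFG} treated codes with two or three such zeroes. Xiong, Li, Zhou and Ding \cite{XLZD} then allowed any number of them. Their proof obtains the dimension from the minimal polynomials of the zeroes, and the possible weights from exponential sums. It then converts the power moments of these sums into the number $N_r$ of solutions of a system of power sum equations. Finally it evaluates $N_r$ by sorting the solutions according to set partitions, in one appendix for $p=2$ and in another for odd $p$.

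Later work has kept to this plan. Xiong and Li \cite{XL} relaxed the hypotheses and enlarged the alphabet, relying on the same count of solutions and again separating even from odd characteristic. According to \cite[Section 1]{CLXZ}, the recent work of Li, Xiong and Yan on progressions of exponents with one term omitted also proceeds by power moments and counting arguments.

The aim of this paper is to show that the theorems of \cite{XLZD} need none of this counting. We attach to each codeword a vector of length $n$ over an extension field $\gf_q$, whose zero entries determine the weight. Each family has $q^k$ codewords for some $k\le n$, and a polynomial of degree less than $k$ shows that \emph{any $k$ entries of the vector can be prescribed in exactly one way}. Up to order $k$, the moments are therefore those of $n$ independent entries, and the formula for $N_r$ is just the multinomial theorem.

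The ingredients are classical. Reducing a weight to a number of roots on the unit circle is Niho's idea \cite{Niho}, extended to odd characteristic by Rosendahl \cite{Ros}, and our polynomial is essentially the one used in \cite[Section 3]{XLZD} to bound the number of weights. For MDS codes of length $q+1$, their weight distribution and their description as orthogonal arrays, see \cite[Chapter 11]{MS} and \cite{KS}. Viewing a cyclic code as a concatenated code is an old idea \cite{Jen}, and our moment computation is in the spirit of the Pless identities \cite{Pless}. Short codes over $\gf_q$ have also been linked to Niho exponents before. Several examples in \cite{XL} have MDS parameters, and Cui, Luo, Xia and Zhang \cite{CLXZ} obtain the weight distribution of a constacyclic code of length $q+1$ from a Niho type sum. The contribution here is to use the MDS property as the starting point of the proof, which we have not seen done for these codes. Everything needed is proved below.

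Section \ref{sec-2} defines the two families and states the results. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec-3} and \ref{sec-4} respectively, and Section \ref{sec-5} concludes.

\section{The two families of cyclic codes and the main results}\label{sec-2}

Throughout, $p$ is a prime, $q=p^m$ with $m\ge 1$, and $\gamma$ is a primitive element of $\gf_{q^2}$. The traces from $\gf_q$ and $\gf_{q^2}$ down to $\gf_p$ are written $\tr_q$ and $\tr_{q^2}$. Let $h,\Delta$ be positive integers with $(q+1)\nmid h$ and $\gcd(\Delta,q-1)=1$, and put
\[ e:=\gcd(h,q+1),\qquad n:=\frac{q+1}{e}. \]
Exponents are read modulo $q^2-1$. When $p=2$, the symbol $\frac12$ in an exponent denotes an inverse of $2$ modulo $q+1$.

For the first family, let $p=2$ and $0\le t\le n/2$, and set
\[ d_j:=\Big(jh+\frac{\Delta}{2}\Big)(q-1)+\Delta \qquad (j\in\mathbb Z). \]
\emph{The code $\ca$ is the set of words}
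\[ c(\vec a)=\Big(\tr_q\big(a_0\gamma^{d_0i}\big)+\tr_{q^2}\Big(\sum_{j=1}^t a_j\gamma^{d_ji}\Big)\Big)_{i=0}^{q^2-2},
\qquad \vec a\in A:=\gf_q\times\gf_{q^2}^{\,t}. \]

For the second family, let $p$ be any prime and $1\le t\le n/2$. If $p$ is odd, then so is $\Delta$, and $h$ is required to be odd too. Set
\[ \widetilde d_j:=\Big(jh+\frac{\Delta-h}{2}\Big)(q-1)+\Delta \qquad (j\in\mathbb Z). \]
\emph{The code $\cb$ is the set of words}
\[ c(\vec a)=\Big(\tr_{q^2}\Big(\sum_{j=1}^t a_j\gamma^{\widetilde d_ji}\Big)\Big)_{i=0}^{q^2-2},
\qquad \vec a\in A:=\gf_{q^2}^{\,t}. \]

From now on $\mathcal C$ is either of these codes, and
\[ k:=2t+1 \ \text{ if } \mathcal C=\ca, \qquad k:=2t \ \text{ if } \mathcal C=\cb. \]
In both cases $\#A=q^k$ and $k\le n$. For $\ca$, the inequality holds because $2t\le n$ and $n$ is odd.

\begin{thm}[{\cite[Theorem 1]{XLZD}}]\label{thm1}
The code $\mathcal C$ is cyclic of length $q^2-1$ and dimension $km$ over $\gf_p$. Each of its non-zero weights is one of the $k$ numbers
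\[ w_j=\frac{p-1}{p}\big(q^2-(je-1)q\big),\qquad 0\le j\le k-1. \]
\end{thm}

The frequencies are expressed through the constants
\[ B_j:=q^{-1}(q-1)^j+(-1)^j(1-q^{-1}) \]
and
\begin{equation}\label{eq:nr}
N_r:=r!\,e^r\sum_{\substack{\lambda_2,\lambda_3,\ldots\ge 0\\ \sum_j j\lambda_j=r}}
\binom{n}{\sum_j\lambda_j}\Big(\sum_j\lambda_j\Big)!\,\prod_{j\ge2}\frac{(B_j/j!)^{\lambda_j}}{\lambda_j!}\qquad (r\ge0).
\end{equation}
In particular $N_0=1$ and $N_1=0$. Let $M:=\big[(jeq-q-1)^i\big]_{0\le i,j\le k-1}$. This is a Vandermonde matrix with distinct nodes, so it is invertible.

\begin{thm}[{\cite[Theorem 2]{XLZD}}]\label{thm2}
Let $\mu_j$ be the number of words of weight $w_j$ in $\mathcal C$, and let $b_i:=q^kN_i-(q^2-1)^i$. Then
\[ (\mu_0,\ldots,\mu_{k-1})^T=M^{-1}(b_0,\ldots,b_{k-1})^T. \]
\end{thm}

The proof also solves this linear system.

\begin{cor}\label{cor}
For $0\le j\le k-1$,
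\[ \mu_j=\binom nj\sum_{s=0}^{k-1-j}(-1)^s\binom{n-j}{s}\big(q^{k-j-s}-1\big). \]
\end{cor}

Three comments are in order.
\begin{enumerate}
\item[1)] Parts (i) and (ii) of each theorem in \cite{XLZD} are the cases $k=2t+1$ and $k=2t$ above, under the same hypotheses.
\item[2)] The arXiv posting of \cite{XLZD} announces a corrigendum, whose text we have not seen. We prove the statements of Section 2 of that paper as they stand, without using any of its results.
\item[3)] The right side in Corollary \ref{cor} is the classical number of words of weight $n-j$ in an $[n,k]$ MDS code over $\gf_q$ \cite[Chapter 11, \S3]{MS}.
\end{enumerate}

The two examples of \cite{XLZD} can now be done by hand.

\begin{exam}
Take $\ca$ with $q=16$, $h=2$, $\Delta=1$ and $t=2$, so that $n=17$ and $k=5$. Corollary \ref{cor} gives $\mu_4=2380\cdot15$, $\mu_3=680\,(255-14\cdot15)$, and so on. The weights $136,128,120,112,104$ have frequencies
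\[ 353700,\quad 377655,\quad 250920,\quad 30600,\quad 35700. \]
Next take $\cb$ with $q=9$, $h=3$, $\Delta=1$ and $t=3$, so that $n=10$ and $k=6$. The weights $60,54,48,42,36,30$ have frequencies
\[ 163584,\quad 205040,\quad 113760,\quad 40320,\quad 6720,\quad 2016. \]
Both lists match the computer calculations reported in \cite{XLZD}. \qquad$\square$
\end{exam}

\section{Proof of Theorem \ref{thm1}}\label{sec-3}

For every integer $s$ we have $q\big(s(q-1)+\Delta\big)\equiv(\Delta-s)(q-1)+\Delta$ modulo $q^2-1$. Hence
\begin{equation}\label{eq:conj}
qd_j\equiv d_{-j},\qquad q\widetilde d_j\equiv\widetilde d_{1-j}\pmod{q^2-1}.
\end{equation}
For $\vec a\in A$ and $x\in\gf_{q^2}^*$, define
\[ f_{\vec a}(x):=\begin{cases}
a_0x^{d_0}+\sum_{j=1}^t\big(a_jx^{d_j}+a_j^qx^{d_{-j}}\big) & \text{if } \mathcal C=\ca,\\[1mm]
\sum_{j=1}^t\big(a_jx^{\widetilde d_j}+a_j^qx^{\widetilde d_{1-j}}\big) & \text{if } \mathcal C=\cb.
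\end{cases} \]
By \eqref{eq:conj}, $f_{\vec a}$ takes values in $\gf_q$, and the $i$-th entry of $c(\vec a)$ is $\tr_q\big(f_{\vec a}(\gamma^i)\big)$.

In both cases the $k$ exponents of $f_{\vec a}$ form an arithmetic progression with difference $h(q-1)$. Let $D$ be its first term, that is, $d_{-t}$ or $\widetilde d_{1-t}$. Let $\beta:=\gamma^{h(q-1)}$, an element of order $n$. Then
\begin{equation}\label{eq:poly}
f_{\vec a}(\gamma^i)=\gamma^{Di}P_{\vec a}(\beta^i),
\end{equation}
where $P_{\vec a}$ is the polynomial of degree less than $k$ whose coefficients are those of $f_{\vec a}$. It is non-zero when $\vec a\ne\vec0$. Put
\[ v(\vec a):=\big(f_{\vec a}(1),f_{\vec a}(\gamma),\ldots,f_{\vec a}(\gamma^{n-1})\big)\in\gf_q^n, \]
and let $Z(\vec a)$ be the number of zero entries of $v(\vec a)$.

\begin{lemma}\label{lem}
\begin{itemize}
\item[1)] If $\vec a\ne\vec 0$, then $Z(\vec a)\le k-1$.
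\item[2)] For any $s\le k$ positions, the entries of $v(\vec a)$ in these positions take each value in $\gf_q^s$ for exactly $q^{k-s}$ elements $\vec a\in A$.
\item[3)] The weight of $c(\vec a)$ is $(q-q/p)\big(q+1-eZ(\vec a)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The points $1,\beta,\ldots,\beta^{n-1}$ are distinct and $\deg P_{\vec a}<k$, so 1) follows from \eqref{eq:poly}.

For 2), enlarge the set of positions to one of size $k$, which is possible since $k\le n$. The entries of $v(\vec a)$ in these $k$ positions define an additive map $A\to\gf_q^k$. It is injective by 1), hence bijective because $\#A=q^k$. Prescribing $s$ of the entries leaves $q^{k-s}$ choices for the others.

For 3), split $\gf_{q^2}^*$ into the $q+1=en$ cosets $\gamma^i\gf_q^*$, $0\le i\le q$. All exponents of $f_{\vec a}$ are congruent to $\Delta$ modulo $q-1$, so
\[ f_{\vec a}(\gamma^iy)=y^{\Delta}f_{\vec a}(\gamma^i)\qquad (y\in\gf_q^*). \]
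If $f_{\vec a}(\gamma^i)=0$, the coset contributes nothing to the weight. By \eqref{eq:poly}, this condition depends only on $i$ modulo $n$, so it holds for $eZ(\vec a)$ cosets. Every other coset is mapped by $f_{\vec a}$ bijectively onto $\gf_q^*$, because $\gcd(\Delta,q-1)=1$. It therefore contributes $q-q/p$, the number of elements of $\gf_q$ with non-zero trace.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1}.} The map $\vec a\mapsto c(\vec a)$ is $\gf_p$-linear. A cyclic shift multiplies each $a_j$ by $\gamma^{d_j}$ or $\gamma^{\widetilde d_j}$, and $\gamma^{d_0}\in\gf_q$ by \eqref{eq:conj}, so $\mathcal C$ is cyclic. Let $\vec a\ne\vec0$ and $j=Z(\vec a)$. By Lemma \ref{lem}, we have $j\le k-1$, and $c(\vec a)$ has weight $(q-q/p)(q+1-je)=w_j$. This is positive because $j<n$. Thus the map is injective, and $\mathcal C$ has $q^k=p^{km}$ words. \qquad$\square$

\section{Proof of Theorem \ref{thm2}}\label{sec-4}

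By Section \ref{sec-3}, $\mu_j$ is the number of $\vec a\ne\vec0$ with $Z(\vec a)=j$. Define $\varphi:\gf_q\to\mathbb Z$ by $\varphi(0)=q-1$ and $\varphi(y)=-1$ for $y\ne0$. For $u\in\gf_q^n$ put $T(u):=\varphi(u_1)+\cdots+\varphi(u_n)$. Then
\[ e\,T(v(\vec a))=Z(\vec a)\,eq-q-1, \]
which equals $q^2-1$ when $\vec a=\vec0$.

Let $0\le r\le k-1$. Each term in the expansion of $T(u)^r$ involves at most $r$ entries of $u$. By 2) of Lemma \ref{lem}, such a term has the same average over the vectors $v(\vec a)$ as over all of $\gf_q^n$. Hence
\begin{equation}\label{eq:mom}
(q^2-1)^r+\sum_{j=0}^{k-1}(jeq-q-1)^r\mu_j
=e^r\sum_{\vec a\in A}T(v(\vec a))^r
=q^k\cdot\frac{e^r}{q^{n}}\sum_{u\in\gf_q^n}T(u)^r.
\end{equation}

The average of $\varphi^j$ over $\gf_q$ is $B_j$, with $B_0=1$ and $B_1=0$. So, as power series in $X$,
\[ \frac1{q^n}\sum_{u\in\gf_q^n}\exp\big(T(u)X\big)
=\Big(\frac1q\sum_{y\in\gf_q}\exp\big(\varphi(y)X\big)\Big)^n
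=\Big(1+\sum_{j\ge2}\frac{B_j}{j!}X^j\Big)^n. \]
By the multinomial theorem, the coefficient of $X^r$ on the right is the sum in \eqref{eq:nr}, where $\lambda_j$ counts the factors that contribute $B_jX^j/j!$. Comparing coefficients gives
\[ \frac{e^r}{q^n}\sum_{u\in\gf_q^n}T(u)^r=N_r. \]
Thus \eqref{eq:mom} says that $\sum_j(jeq-q-1)^r\mu_j=b_r$ for $0\le r\le k-1$. Multiplying this system by $M^{-1}$ proves Theorem \ref{thm2}. \qquad$\square$

\medskip

\noindent\emph{Proof of Corollary \ref{cor}.} By Lemma \ref{lem}, the number of $\vec a\ne\vec0$ for which $v(\vec a)$ vanishes in $l$ given positions is $q^{k-l}-1$ if $l<k$, and $0$ otherwise. Choose the $j$ zero positions in $\binom nj$ ways, and apply inclusion--exclusion to the remaining $n-j$ positions. \qquad$\square$

\section{Conclusions}\label{sec-5}

We have reproved the theorems of Xiong, Li, Zhou and Ding over their full range of parameters, by a single argument for both families and every prime $p$. The dimension, the weights and the frequencies all come from Lemma \ref{lem}, which shows that the vectors $v(\vec a)$ form an $[n,k]$ MDS code over $\gf_q$ and determine the weights of $\mathcal C$. This explains why the two families share the constants $N_r$, and why the frequencies depend only on $q$, $n$ and $k$.

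\end{document}
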